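\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
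\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Approximate message passing from many random initializations\\ and the complexity of the hard phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\mathbb{Z}_2$ synchronization, approximate message passing (AMP) reaches the Bayes-optimal error from a single random initialization. For many other priors, rank-one matrix estimation has a hard phase, in which AMP is stopped by a barrier of height $\Delta$ in the replica symmetric potential. We show that, near a non-degenerate first-order transition, this height determines the cost of getting past the barrier. Restarting a message passing algorithm from $\exp(Cn\Delta)$ independent Gaussian points reaches the fixed point behind the barrier. This gives a Bayes-optimal estimator with running time $\exp(Cn\Delta)$ whenever that fixed point is the last one. Conversely, no family of $\exp(cn\Delta)$ algorithms crosses the barrier, even if each makes a small linear number of adaptive matrix--vector products and an oracle selects the best output. At distance $\delta$ from the algorithmic threshold, the optimal exponent is therefore of order $\delta^{3/2}$ at a spinodal point and of order $\delta^{3}$ at the spectral threshold. Guessing side information about the signal is provably slower: it requires exponents of order at least $\delta$ and $\delta^2$, respectively.
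\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Suppose that we wish to recover a vector $v\in\R^n$ from the spiked Wigner matrix
\begin{equation}\label{eq:model}
M=\frac{\lambda}{n}\,vv^\top+W .
\end{equation}
Here $W$ is a GOE matrix: it is symmetric, with independent entries $W_{ij}\sim\cN(0,1/n)$ for $i<j$ and $W_{ii}\sim\cN(0,2/n)$. The entries of $v$ are drawn from a known prior $P$, independently of each other and of $W$. Throughout, $P$ is supported on $[-B,B]$, has unit second moment, and is not a point mass. The model covers $\mathbb{Z}_2$ synchronization, sparse PCA, submatrix localization and a Gaussian form of community detection. Its Bayes risk is known exactly \citep{barbier2016,lelarge2019}. The most accurate efficient method known is approximate message passing (AMP) \citep{donoho2009,bayati2011,mv2021}.

The classical theory of AMP needs a starting point that is correlated with the truth. \citet{lfw2023} removed this requirement for $\mathbb{Z}_2$ synchronization. For fixed $1<\lambda\le1.2$, they proved that one random initialization leads to the Bayes-optimal error in $O(\log n)$ iterations. \citet{csx2026} showed that a random start also matches a spectral start in phase retrieval. For sparse or skewed priors, however, neither start is good enough. There is an interval of signal strengths, the \emph{hard phase}, in which AMP stops at a fixed point far worse than the Bayes estimator \citep{lesieur2017,zk2016}.

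There is now strong evidence that this phase deserves its name. AMP is optimal among first-order methods with a bounded number of iterations \citep{cmw2020,mwu2024}. It is also optimal among low-degree polynomials \citep{mwein2025,li2026}. Most recently, \citet{fjsw2026} proved that degree $o(n)$ does not beat a stable AMP fixed point, while degree $O(n)$ approaches the Bayes risk. These results suggest a running time of the form $\exp(Rn)$, but they do not say how large $R$ is.

Statistical physics offers a candidate. The hard phase is a case of metastability \citep{zk2016}, and the Arrhenius law suggests that $R$ is the height of a free energy barrier. Rigorous work has used such barriers to prove that Markov chains are slow \citep{bwz2020,fp2022}. When the signal has vanishing density, enumeration of small supports provides corresponding algorithms \citep{dkwb2024}. For a fixed prior, we know of no algorithm that runs at the rate set by the barrier. It is not even clear that the rate is the right one, because the metastable state is expected to be glassy \citep{antenucci2019}.

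\subsection{This paper: restarted AMP in the hard phase}

We measure the accuracy of a vector $x\in\R^n$ by its squared overlap with the signal,
\[
\ov(x):=\frac{\ip{x}{v}^2}{n\|x\|_2^2},\qquad \ov(0):=0 .
\]

\paragraph{State evolution and the barrier.}
Let $V\sim P$ and $G\sim\cN(0,1)$ be independent, and let $Y_\gamma:=\gamma V+\sqrt\gamma\,G$. Define
\[
\eta_\gamma(y):=\frac{\int x\,e^{xy-\gamma x^2/2}\,P(\mathrm dx)}{\int e^{xy-\gamma x^2/2}\,P(\mathrm dx)},\qquad
q(\gamma):=\E\big[\eta_\gamma(Y_\gamma)^2\big],
\]
so that $\eta_\gamma(Y_\gamma)=\E[V\mid Y_\gamma]$. AMP with these denoisers is tracked by the state evolution $\gamma_{t+1}=\lambda^2q(\gamma_t)$, and its estimates have overlap $q(\gamma_t)$. The fixed points are the critical points of the replica symmetric potential
\[
\Psi(\gamma):=\frac12\int_0^\gamma d(s)\,\mathrm ds,\qquad\text{where } d(\gamma):=\frac{\gamma}{\lambda^2}-q(\gamma).
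\]
State evolution moves to the right where $d<0$. Starting from weak information, it cannot pass
\[
\gamma_\lo:=\inf\{\gamma>0:\ d(\gamma)>0\}.
\]
In the hard phase, the next zero $\gamma_\un$ of $d$ is an unstable fixed point, and the zero $\gamma_\hi$ after it is the fixed point that we would like to reach. We write $q_\lo,q_\un,q_\hi$ for the values of $q$ at these three points. The \emph{barrier height} is
\begin{equation}\label{eq:barrier}
\Delta:=\Psi(\gamma_\un)-\Psi(\gamma_\lo).
\end{equation}

\paragraph{Random restarts.}
Random initialization has one advantage over spectral initialization: it can be repeated. If enough independent starts are tried on the same matrix, then one of them is lucky and crosses the barrier. This raises the following questions:
\begin{center}
\emph{How many random initializations does AMP need in the hard phase?\\ Is this number governed by the barrier height, and can another first-order method do with fewer?}
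\end{center}

\subsection{Main contributions and technical challenges}

We answer these questions near every non-degenerate first-order transition, up to a constant factor in the exponent. Theorem~\ref{thm:main} shows that $\exp(\Theta(n\Delta))$ initializations are sufficient for a message passing algorithm and necessary for all matrix--vector algorithms. It also converts the list of outputs into one estimator of the same accuracy. To our knowledge, this is the first algorithm for a fixed prior whose exponent vanishes at the rate of the barrier, and the first matching lower bound. Three difficulties have to be overcome.
\begin{itemize}
\item The obvious kind of luck is a start that happens to correlate with $v$. This turns out to be far too rare. Our lucky starts correlate with $v$ only along the softest directions of the linearized AMP dynamics, which form a fraction of order $\Delta$ of all directions.
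\item Conditioned on being lucky, the start depends on $W$. The correct Onsager term then involves vectors that the algorithm cannot compute. We construct a nonlinear feature of the start for which this unknown term vanishes exactly, and which retains enough signal to cross the barrier.
\item A lower bound cannot follow from the success probability of one algorithm alone. At distance $\delta$ from the threshold, the matrix itself looks supercritical with probability $\exp(-O(\delta^2)n)$. At a spinodal point this is much larger than $\exp(-n\Delta)$. We remove these atypical matrices through one event shared by all the algorithms.
\end{itemize}

We rely on several known ideas. Gaussian conditioning is due to \citet{bolthausen2014} and \citet{bayati2011}, and we use it in the form given by \citet{liwei2022}. The reduction of adaptive queries to Gaussian observations follows \citet{ser2018} and \citet{mwu2024}. The use of directions near the spectral edge was suggested by the optimization algorithms of \citet{subag2021} and \citet{montanari2019}.

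\subsection{Notation}

We write $\|\cdot\|_2$ for the Euclidean norm and $\|X\|:=(\E X^2)^{1/2}$ for a random variable $X$. Scalar functions act on vectors entrywise. We fix $P$ and $\lambda$ and let $n\to\infty$; ``with high probability'' means with probability tending to one. Unless stated otherwise, the constants $c,C>0$ and the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $P$. In particular, they do not depend on the distance to the threshold.

\section{Main results}\label{sec:main}

We assume that the barrier disappears at some $\lambda_c$ in the generic way, through a tangency with nonzero curvature.

\begin{assumption}\label{as:main}
There are $\lambda_c>0$ and $\gamma_c\ge0$ such that
\[
\lambda_c^2q(\gamma_c)=\gamma_c,\qquad \lambda_c^2q'(\gamma_c)=1,\qquad q''(\gamma_c)>0,
\]
and such that $\inf_{0<\gamma\le\gamma'}\lambda_c^2q(\gamma)/\gamma>1$ for every $\gamma'\in(0,\gamma_c)$.
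\end{assumption}

If $\gamma_c>0$, we call $\lambda_c$ a spinodal point. This case includes submatrix localization, where $\sqrt\rho\,V\sim\mathsf{Bernoulli}(\rho)$ with $\rho$ small. If $\gamma_c=0$, then $\lambda_c=1$ is the spectral threshold. This case includes every centered prior with $(\E V^3)^2>2$, such as two communities of relative sizes $\rho$ and $1-\rho$ with $\rho(1-\rho)<1/6$. Both examples are verified in Section~\ref{sec:examples}.

We use two classes of algorithms.
\begin{itemize}
\item A \emph{program} starts from some input vectors and performs a fixed finite sequence of operations that does not depend on $n$. Each operation either multiplies an earlier vector by $M$ or applies a Lipschitz function entrywise to several earlier vectors. AMP with memory is a program, and a program runs in time $O(n^2)$.
\item A \emph{$T$-query algorithm} chooses $x_1,\dots,x_T\in\R^n$ adaptively, observes each product $Mx_t$, and outputs a vector. It may use randomness and unlimited computation.
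\end{itemize}
The upper bound uses the first class, and the lower bound holds for the second.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:main}, there are $c,C,\delta_0>0$, depending only on $P$, with the following property. Fix $\delta\in(0,\delta_0)$ and let $\lambda=\lambda_c-\delta$. Then the fixed points $\gamma_\lo<\gamma_\un<\gamma_\hi$ exist, $q_\hi-q_\un\ge c$, and
\[
\Delta\asymp\delta^{3/2}\quad\text{if }\gamma_c>0,\qquad\qquad \Delta\asymp\delta^{3}\quad\text{if }\gamma_c=0 .
\]
Moreover, the following statements hold.
\begin{itemize}
\item[(a)] \textbf{(Restarts suffice)} There is a program with two inputs such that, if it is run on $\lceil e^{Cn\Delta}\rceil$ independent pairs of $\cN(0,I_n)$ vectors, then with high probability some output $x$ satisfies $\ov(x)\ge q_\hi$.
\item[(b)] \textbf{(Restarts are necessary)} Let $T\le cn\Delta/\log(1/\Delta)$. For any family of at most $e^{cn\Delta}$ $T$-query algorithms, with high probability every output $x$ satisfies $\ov(x)<q_\un$. This remains true if the family is chosen according to a hint $J(v)$, where $J$ is any function with at most $\exp(cn\Delta^{2/3})$ values.
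\item[(c)] \textbf{(Running time)} For every $\varepsilon>0$, a unit vector $\widehat x$ can be computed from $M$ in time $e^{Cn\Delta}$ and polynomial memory, such that $\ov(\widehat x)\ge q_\hi-\varepsilon$ with high probability.
\end{itemize}
\end{theorem}

\begin{remark}[Scope]
Part (c) is unconditional; we count operations on real numbers, including evaluations of fixed functions and Gaussian draws. Part (b) concerns a restricted model of computation. It is equivalent to a bound for one $T$-query algorithm that receives $cn\Delta$ nats of advice depending arbitrarily on $(v,M)$. It does not exclude faster algorithms of other types. We do not match the constants $c$ and $C$. Proposition~\ref{prop:lower} gives a lower bound that holds also away from the threshold and without Assumption~\ref{as:main}.
\end{remark}

We now discuss the algorithm and some consequences of the theorem.

\paragraph{Dynamics of a lucky run.}
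Let $g_0,g_1$ be the two Gaussian inputs. Let $w\asymp\Delta^{1/3}$ be the width of the barrier. Inside the barrier, state evolution loses at most $O(w^2)$ in each step. A lucky run has three phases.
\begin{itemize}
\item \textbf{Phase \#1: reaching the metastable state.} AMP is run with a weak external field proportional to $g_0$ until it settles near $\gamma_\lo$.
\item \textbf{Phase \#2: filtering.} AMP is linearized around this state and run from $g_1$ for $K\asymp1/w$ steps, and the iterates are averaged. When $\gamma_c=0$, this is essentially a Chebyshev filter for the top $n/K^3$ eigenvectors of $M$. A shift of $g_1$ with squared norm $O(n/K^3)$ gives the average a signal-to-noise ratio of order $1/K$.
\item \textbf{Phase \#3: crossing.} A corrected cosine of the average is given to AMP as an extra feature. Inside the barrier, it gains order $1/K^2$ in each step. This outweighs the loss when $Kw$ is a small constant.
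\end{itemize}

\paragraph{Random starts versus informative hints.}
The natural exponential-time strategy is to enumerate a piece of side information, such as the values of some coordinates of $v$, and to run AMP on each guess. By part (b), any scheme whose correct guess is determined by $v$ needs at least $\exp(cn\Delta^{2/3})$ guesses. The exponents compare as follows.
\begin{center}
\begin{tabular}{l|cc}
 & spinodal point & spectral threshold\\\hline
guessing a hint about $v$ & $\gtrsim\delta$ & $\gtrsim\delta^2$\\
random restarts & $\asymp\delta^{3/2}$ & $\asymp\delta^3$
\end{tabular}
\end{center}
Random restarts are cheaper because the lucky start is allowed to depend on the noise.

\paragraph{Asymptotic optimality.}
If $\Psi$ has a unique global minimizer $\gamma_{\mathrm B}$, then the Bayes risk for estimating $vv^\top/n$ in squared Frobenius norm tends to $1-q(\gamma_{\mathrm B})^2$ \citep{lelarge2019}. Together with part (c), this gives the following result, proved in Section~\ref{sec:cor}.

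\begin{corollary}\label{cor:bayes}
In the setting of Theorem~\ref{thm:main}, suppose that $\gamma_\hi$ is the largest fixed point. For every $\varepsilon>0$, an estimator of $vv^\top/n$ whose risk is within $\varepsilon+o(1)$ of the Bayes risk can be computed in time $e^{Cn\Delta}$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}

We first collect five lemmas, whose proofs are in Appendix~\ref{sec:aux}. We then prove parts (a), (b) and (c) in turn. Throughout, $\delta$ is sufficiently small.

\subsection{Preliminaries}

\paragraph{The scalar channel.}
All partial derivatives of $\eta_\gamma(y)$ are polynomials in the posterior moments, so they are bounded. In particular $|\eta_\gamma|\le B$ and $0\le\eta_\gamma'\le B^2$. Let $\chi$ and $\kappa$ be the second and third central moments of $V$ given $Y_\gamma$. The function $q$ is twice continuously differentiable on $[0,\infty)$, with
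\begin{equation}\label{eq:qder}
q'(\gamma)=\E\chi^2>0,\qquad q''(\gamma)=\E[\kappa^2-2\chi^3]
\end{equation}
\citep{guo2011}. Put $w:=\sqrt\delta$ if $\gamma_c>0$, and $w:=\delta$ if $\gamma_c=0$. The next lemma proves the first assertions of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:geom}
There is $r_0>0$, depending only on $P$, such that $\lambda_c^2q(\gamma)\ge\gamma$ on $[0,\gamma_c+r_0]$ and the following hold for small $\delta$.
\begin{itemize}
\item[(i)] We have $d\le0$ on $[0,\gamma_\lo]$, $d>0$ on $(\gamma_\lo,\gamma_\un)$, and $d<0$ on $(\gamma_\un,\gamma_\hi)$.
\item[(ii)] We have $|\gamma_\lo-\gamma_c|\lesssim w$, $\gamma_\un-\gamma_\lo\asymp w$, $\gamma_\hi>\gamma_c+r_0$, and $\Delta\asymp w^3$.
\item[(iii)] On $[\gamma_\lo,\gamma_\un]$, we have $d(\gamma)\asymp(\gamma-\gamma_\lo)(\gamma_\un-\gamma)$, $|1-\lambda\sqrt{q'(\gamma)}|\lesssim w$, and $q''(\gamma)\gtrsim1$.
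\end{itemize}
\end{lemma}

\paragraph{Gaussian conditioning.}
The following standard lemma describes the answers to adaptive queries.

\begin{lemma}\label{lem:cond}
Let $\cG_0$ be a $\sigma$-field independent of $W$. Suppose that orthonormal vectors $z_1,z_2,\dots$ are chosen in turn, with $z_t$ measurable with respect to $\cG_{t-1}$. Let $P_t$ be the projector onto $\spn\{z_1,\dots,z_t\}$. Using auxiliary randomness, one can define $(\phi_t,\omega_t)\sim\cN(0,I_{n+1})$, independent of $\cG_{t-1}$, and $\cG_t:=\sigma(\cG_{t-1},\phi_t,\omega_t)$, so that
\begin{equation}\label{eq:cond}
\sqrt n\,Wz_t=P_{t-1}^\perp\phi_t+\omega_tz_t+\sum_{s<t}\ip{\phi_s}{z_t}z_s .
\end{equation}
\end{lemma}

\paragraph{The limit model.}
It is convenient to carry out state evolution inside one Hilbert space. Let $V\sim P$ and $G_0,G_1\sim\cN(0,1)$ be independent. On a suitable probability space there is a linear isometry $\sA:L^2\to L^2$ whose range is a centered Gaussian family independent of $(V,G_0,G_1)$; see Section~\ref{sec:pfse}. Let $\sA^*$ be its adjoint, and set
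\begin{equation}\label{eq:Msym}
\sM u:=\lambda\,\E[Vu]\,V+\sA u+\sA^*u .
\end{equation}
The three terms are the signal, the Gaussian noise and the Onsager term. A program can be run on elements of $L^2$, with $\sM$ in place of $M$. We call the result the \emph{symbol} of its output. The next lemma is a form of the state evolution of general first-order methods \citep{bayati2011,cmw2020,jones2025}.

\begin{lemma}\label{lem:se}
Let $g_0,g_1\sim\cN(0,I_n)$ be independent of each other and of $(v,W)$. Let $x,x'$ be outputs of programs with inputs $(v,g_0,g_1)$, and let $X,X'$ be their symbols for the inputs $(V,G_0,G_1)$. Then $\ip{x}{x'}/n\to\E[XX']$ in probability.
\end{lemma}

For a list $S$ of elements of $L^2$, let $\cC(S)$ be the closure in $L^2$ of the symbols of all programs with inputs $S$. This is a closed subspace, and it is invariant under $\sM$. It contains every square-integrable Borel function of finitely many of its elements, because Lipschitz functions preserve $L^2$ limits and are dense in $L^2$ of any law on $\R^k$.

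For $\tau>0$, let $\gamma_\tau$ be the smallest solution of $\gamma=\tau^2+\lambda^2q(\gamma)$, that is, of $\lambda^2d(\gamma)=\tau^2$. The next lemma describes the limit of AMP when it is given extra features whose Onsager terms can be computed.

\begin{lemma}\label{lem:amp}
Let $\cC=\cC(S)$, where the list $S$ contains $S_0:=G_0+\tau V$. Let $\cS_0\subset\cC$ be a finite-dimensional subspace with $\sA^*\cS_0\subset\cC$. Then there is a closed subspace $\cS$, with $\cS_0\subset\cS\subset\cC$, that has the following property. Let $p$ be the orthogonal projection of $V$ onto $\cS$, and put
\[
\gamma:=\tau^2+\lambda^2\|p\|^2,\qquad X:=\gamma V+\tau G_0+\lambda\sA p .
\]
Then $(V,X)$ has the law of $(V,Y_\gamma)$, $X\in\cC$, and $\eta_\gamma(X)\in\cS$. If $\cS_0=\{0\}$, then moreover $\gamma=\gamma_\tau$ and $p=\eta_\gamma(X)$.
\end{lemma}

\paragraph{The price of luck.}
Restarts can simulate a shift of the inputs, at a cost given by its relative entropy. This is the usual principle of importance sampling \citep{cd2018}.

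\begin{lemma}\label{lem:luck}
Let $U\in\cC(V,G_0)$, and let $X\in\cC(G_0+\tau V,\,G_1+U)$ satisfy $(\E VX)^2>a\|X\|^2$. Let $R>(\tau^2+\|U\|^2)/2$. Then there is a program with two inputs such that, if it is run on $\lceil e^{nR}\rceil$ independent pairs of $\cN(0,I_n)$ vectors, with high probability some output has overlap greater than $a$.
\end{lemma}

\subsection{Crossing the barrier (Proof of part (a))}\label{sec:upper}

We construct a shift $U$ with $\|U\|^2\lesssim w^3$ that lets a program pass $\gamma_\hi$. Fix
\[
\tau^2:=w^3,\qquad K:=\lfloor c_0/w\rfloor,
\]
where the small constant $c_0$ will be chosen at the end. Until then, all constants are independent of $c_0$.

\subsubsection{The metastable state}

By Lemma~\ref{lem:geom}, $d\le0$ on $[0,\gamma_\lo]$, and the maximum of $d$ on $[\gamma_\lo,\gamma_\un]$ is of order $w^2$. Hence $\gamma_\tau\in(\gamma_\lo,\gamma_\un)$. Lemma~\ref{lem:amp} with $\cS_0=\{0\}$ gives $m,Y\in\cC(S_0)$ such that
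\begin{equation}\label{eq:meta}
Y=\gamma_\tau V+\tau G_0+\lambda\sA m,\qquad m=\eta_{\gamma_\tau}(Y)=\E[V\mid Y],\qquad\gamma_\tau=\tau^2+\lambda^2\|m\|^2 .
\end{equation}
Define
\[
r:=V-m,\qquad\chi:=\E[r^2\mid Y]=\eta'_{\gamma_\tau}(Y),\qquad\kappa:=\E[r^3\mid Y],\qquad\bar\chi:=\E\chi,\qquad\sigma:=\|\chi\| .
\]
By \eqref{eq:qder} and Lemma~\ref{lem:geom}(iii), for small $c_0$ we have
\begin{equation}\label{eq:near}
\sigma\asymp1,\qquad K\,|1-\lambda\sigma|\le1,\qquad\E\kappa^2\gtrsim1 .
\end{equation}

Consider the Gaussian space $\cZ:=\spn\{G_1\}+\{\sA u:\ u\perp m\}$. It is independent of $(V,G_0,\sA m)$, and hence of $(V,Y)$. Taking inner products with $\sA u'$, first for $u'=m$ and then for $u'\perp m$, we obtain the rules
\begin{equation}\label{eq:rules}
\sA^*f(V,Y)\in\spn\{m\},\qquad\sA^*\big(b(Y)G_1\big)=0,\qquad\sA^*\big(b(Y)\,\sA u\big)=\E[b(Y)]\,u .
\end{equation}
They hold for all bounded $f$ and $b$ and all $u\perp m$.

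Let $\cH:=\{u:\ \E[u\mid Y]=0\}$, and let $\Pi u:=u-\E[u\mid Y]$ be the projection onto $\cH$. Every element of $\cH$ is orthogonal to $m$. Define
\[
\sT u:=\chi\,\sA u/\sigma\qquad(u\in\cH).
\]
For $u\in\cH$, the variable $\sA u$ is centered and independent of $(V,Y,G_1)$. Therefore $\sT$ is an isometry of $\cH$ into itself, and its range is orthogonal to all functions of $(V,Y,G_1)$. It follows that
\begin{equation}\label{eq:orth}
u,\ \sT u,\ \sT^2u,\ \dots\ \text{ are orthogonal whenever $u\in\cH$ is a function of $(V,Y,G_1)$.}
\end{equation}

\subsubsection{The shift and the filter}

For $0\le k\le K$ put $\alpha_k:=k/K^2$. For $1\le k\le K$ put $\beta_k:=\alpha_k-\lambda\sigma\alpha_{k-1}$, so that $|\beta_k|\le2/K^2$ by \eqref{eq:near}. Define
\[
U_k:=\sum_{j=1}^{K-k}\beta_{k+j}\,\sT^jr,\qquad U:=U_0 .
\]
Since $\|r\|\le1$, relation \eqref{eq:orth} gives
\begin{equation}\label{eq:cost}
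\|U_k\|^2\le4/K^3 .
\end{equation}
We also have $U\in\cC(V,G_0)$. Indeed, this space contains $Y$, $m$ and $r$. By \eqref{eq:rules}, $\sA^*\sT^jr$ is a multiple of $\sT^{j-1}r$, or of $m$ if $j=0$. So \eqref{eq:Msym} shows by induction that the space contains $\sA\sT^jr$ and $\sT^{j+1}r$ for all $j$.

From now on, $\cC:=\cC(G_0+\tau V,\,G_1+U)$. The filter is the linearized AMP iteration
\begin{equation}\label{eq:filter}
\zeta_0:=G_1+U,\qquad f_k:=\chi\zeta_k/\sigma,\qquad\zeta_{k+1}:=\Pi\sM f_k-(\bar\chi/\sigma)f_{k-1},
\end{equation}
with $f_{-1}:=0$. All these variables lie in $\cC$, because $\Pi$ only subtracts a function of $Y$. We claim that
\begin{equation}\label{eq:zetak}
\zeta_k=Z_k+\alpha_kr+U_k\qquad(0\le k\le K),\qquad\text{where } Z_0:=G_1,\quad Z_k:=\sA f_{k-1}\ \ (k\ge1).
\end{equation}
This is clear for $k=0$. Assume it for some $k<K$. Then $f_k\in\cH$. Both $Z_k$ and $U_k$ have conditional mean zero given $(V,Y)$, so
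\[
\E[Vf_k]=\E[rf_k]=\alpha_k\E[\chi r^2]/\sigma=\sigma\alpha_k .
\]
By \eqref{eq:rules}, $\sA^*(\chi\sT^jr/\sigma)=\sT^{j-1}r$ for $j\ge1$. Applying \eqref{eq:rules} also to the first two terms of \eqref{eq:zetak}, we get
\[
\Pi\sA^*f_k=(\bar\chi/\sigma)f_{k-1}+\beta_{k+1}r+U_{k+1}.
\]
Since $\Pi V=r$, we conclude that $\zeta_{k+1}=\sA f_k+(\lambda\sigma\alpha_k+\beta_{k+1})r+U_{k+1}$. This proves \eqref{eq:zetak}.

Now let $\zeta:=K^{-1/2}\sum_{k=1}^K\zeta_k\in\cC$. By \eqref{eq:zetak},
\begin{equation}\label{eq:zeta}
\zeta=\mu r+\bar Z+\chi\widetilde Z,\qquad\mu:=\frac{K+1}{2K^{3/2}},\qquad\bar Z,\widetilde Z\in\cZ .
\end{equation}
Here $\bar Z=K^{-1/2}\sA\sum_{k=0}^{K-1}f_k$ and $\chi\widetilde Z=K^{-1/2}\sum_{k=1}^KU_k$. Both Gaussian terms have bounded norm. For the second one, \eqref{eq:cost} gives $\sigma\|\widetilde Z\|\le2/K$. For the first one, we unroll the relation $f_k=\sT f_{k-1}+\chi(\alpha_kr+U_k)/\sigma$ to obtain
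\[
\sigma f_k=\sT^k(\chi G_1)+\sum_{j=0}^k\alpha_{k-j}\sT^j(\chi r)+\sum_{j=0}^k\sT^j(\chi U_{k-j}),
\]
and sum over $0\le k<K$. By \eqref{eq:orth}, the first terms add up to a variable of norm $\sigma\sqrt K$. In the sum of the second terms, each $\sT^j(\chi r)$ has coefficient at most one, so this sum has norm at most $B^2\sqrt K$. By \eqref{eq:cost} and the triangle inequality, the third terms contribute at most $2B^2\sqrt K$. Hence $\|\bar Z\|\le1+3B^2/\sigma$. We have shown that, conditionally on $(V,Y)$,
\begin{equation}\label{eq:condlaw}
\zeta\sim\cN(\mu r,\,s^2),\qquad\text{where $s^2\le C$ is a function of $Y$ alone and }\ \frac1{4K}\le\mu^2\le\frac1K .
\end{equation}

\subsubsection{A feature with a computable Onsager term}

We cannot give $\zeta$ to AMP directly, because we do not know that $\sA^*\zeta$ belongs to $\cC$. We use instead
\begin{equation}\label{eq:F}
F:=-\kappa\,e^{s^2/2}\Big(\cos\zeta-\E[\cos\zeta\mid Y]+\E[\sin\zeta\mid Y]\,\zeta\Big).
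\end{equation}
This is a function of $(Y,\zeta)$, so $F\in\cC$. Moreover, $F\in\cH$ and $\|F\|\le C$. It has two further properties.

First, let $Z\in\cZ$. Gaussian integration by parts, conditionally on $(V,Y)$, gives
\[
\E[ZF\mid V,Y]=\kappa e^{s^2/2}\Big(\E[Z\bar Z]+\chi\,\E[Z\widetilde Z]\Big)\Big(\E[\sin\zeta\mid V,Y]-\E[\sin\zeta\mid Y]\Big).
\]
All factors but the last are functions of $Y$. Therefore
\begin{equation}\label{eq:clean}
\E[ZF\mid Y]=0\quad\text{for all }Z\in\cZ .
\end{equation}
In particular $\sA^*F\in\spn\{m\}\subset\cC$.

Second, \eqref{eq:condlaw} gives $e^{s^2/2}\E[e^{\mathrm i\zeta}\mid V,Y]=e^{\mathrm i\mu r}$ and $\E[r\zeta\mid Y]=\mu\chi$. Since $r$ is bounded and $\E[r\mid Y]=0$, we obtain
\begin{equation}\label{eq:signal}
\E[VF]=\E[rF]=\E\big[\kappa r(1-\cos\mu r)\big]-\mu\,\E\big[\kappa\chi\sin\mu r\big]=\frac{\mu^2}2\,\E\kappa^2+O(\mu^4)\ \ge\ \frac cK .
\end{equation}
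The last step uses \eqref{eq:near}, and holds once $K$ exceeds a constant.

\subsubsection{AMP cannot stop inside the barrier}

Apply Lemma~\ref{lem:amp} with $\cS_0=\spn\{m,F\}$, which is allowed by \eqref{eq:rules} and \eqref{eq:clean}. Let $\cS,p,\gamma,X$ be the resulting objects. Since $m\in\cS$, we have $\E[pm]=\E[Vm]=\|m\|^2$, so $p-m\perp m$. Comparing with \eqref{eq:meta}, we find
\[
X=Y+hV+Z,\qquad h:=\gamma-\gamma_\tau=\lambda^2\|p-m\|^2,\qquad Z:=\lambda\sA(p-m)\in\cZ ,
\]
where $Z\sim\cN(0,h)$. The derivatives of $\eta$ are bounded, so Taylor's theorem gives
\[
\big|\eta_\gamma(X)-m-\chi Z\big|\le C(h+Z^2).
\]
We have $\E[mF]=0$ because $F\in\cH$, and $\E[\chi ZF]=0$ by \eqref{eq:clean}. Hence $|\E[\eta_\gamma(X)F]|\le Ch$, and \eqref{eq:signal} yields
\[
\E\big[(V-\eta_\gamma(X))F\big]\ge c/K-Ch .
\]
Next, $\|p\|^2$ is the maximum of $2\E[Vu]-\|u\|^2$ over $u\in\cS$. Taking $u=\eta_\gamma(X)+\theta F$ and optimizing over $\theta\in\R$ gives
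\[
\frac{\gamma-\tau^2}{\lambda^2}=\|p\|^2\ge q(\gamma)+\frac{\big(\E[(V-\eta_\gamma(X))F]\big)^2}{\|F\|^2}.
\]
Consequently,
\begin{equation}\label{eq:push}
d(\gamma)\ \ge\ \tau^2/\lambda^2+C^{-1}\big(c/K-Ch\big)_+^2 .
\end{equation}
In particular $d(\gamma)>0$. By Lemma~\ref{lem:geom}(i), either $\gamma\in(\gamma_\lo,\gamma_\un)$ or $\gamma>\gamma_\hi$. In the first case $h\lesssim w$ and $d(\gamma)\lesssim w^2$, so \eqref{eq:push} forces $1/K\le C_1w$ with $C_1$ independent of $c_0$. We exclude this case by choosing $c_0<1/C_1$.

Thus $\gamma>\gamma_\hi$. The variable $\eta_\gamma(X)\in\cC$ then has overlap $q(\gamma)>q_\hi$. By \eqref{eq:cost},
\[
\tau^2+\|U\|^2\le w^3+4/K^3\lesssim\Delta .
\]
Lemma~\ref{lem:luck} completes the proof of part (a).

\subsection{The lower bound (Proof of part (b))}\label{sec:lower}

We prove a more general statement, which does not use Assumption~\ref{as:main}.

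\begin{proposition}\label{prop:lower}
Let $\lambda\le\Lambda$, and let $\gamma_*\in(\gamma_\lo,\lambda^2]$ satisfy $0<d_*:=d(\gamma_*)\le q(\gamma_*)$. Put
\[
D:=\frac{\lambda^2d_*^2}{\gamma_*-\gamma_\lo}.
\]
There is $c=c(B,\Lambda)>0$ with the following property. Let $J(v)$ take at most $e^{cnd_*}$ values. For each value, fix a family of at most $e^{cnD}$ $T$-query algorithms, where $T\le cnD/\log(2/D)$. Then with high probability, all outputs of the family indexed by $J(v)$ have overlap at most $\gamma_*/\lambda^2$.
\end{proposition}

To deduce part (b), take $\gamma_*=(\gamma_\lo+\gamma_\un)/2$. Lemma~\ref{lem:geom} gives $d_*\asymp w^2\asymp\Delta^{2/3}$, $D\asymp\Delta$ and $q(\gamma_*)\gtrsim w$. Also $\gamma_*/\lambda^2<\gamma_\un/\lambda^2=q_\un\le1$.

We turn to the proof of Proposition~\ref{prop:lower}, in which constants depend on $B$ and $\Lambda$. Write $q_*:=q(\gamma_*)$. Since $q$ is increasing and $d(\gamma_\lo)=0$, we have $D\le d_*\le1$. The bounds below are uniform over the algorithms, so we may condition on their randomness and treat them as deterministic. Set
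\[
\theta^2:=c_2D,\qquad\varepsilon:=\min\{\theta,\,d_*/32\},\qquad\tau^2:=\lambda^2d_*/16,
\]
where $c_2\le1/8$ is a small constant.

\subsubsection{Queries as Gaussian observations}

Let $y_0:=\tau v+\phi_0$, where $\phi_0\sim\cN(0,I_n)$ is independent of $(v,W)$. For orthonormal queries $z_t$, apply Lemma~\ref{lem:cond} with $\cG_0=\sigma(v,\phi_0)$, and put
\begin{equation}\label{eq:chan}
a_t:=\ip{v}{z_t}/\sqrt n,\qquad y_t:=\lambda a_tv+\phi_t .
\end{equation}
By \eqref{eq:cond} and the symmetry of $M$,
\[
\sqrt n\,Mz_t=P_{t-1}^\perp y_t+\omega_tz_t+\sqrt n\sum_{s<t}\ip{Mz_s}{z_t}z_s .
\]
By induction, an algorithm's query $z_{t+1}$ is thus a fixed function of $(y_0,\dots,y_t,\omega_1,\dots,\omega_t)$.

\subsubsection{A common prefix}

We first make $k$ queries that are shared by all the algorithms and that reach the metastable state. Let $q_0:=0$, $\gamma_t:=\tau^2+\lambda^2q_t$ and $q_{t+1}:=q(\gamma_t)$. These sequences are strictly increasing, and $\gamma_t\to\gamma_\tau\in(\gamma_\lo,\gamma_*)$. Fix $k$ with $\gamma_k\ge\gamma_\lo$, and put $h:=\gamma_*-\gamma_k$. Then $0<h\le\gamma_*-\gamma_\lo$. Define
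\[
\bar a_t:=\sqrt{q_t-q_{t-1}},\qquad x_t:=\tau y_0+\lambda\sum_{s=1}^t\bar a_sy_s,\qquad m_{t+1}:=\eta_{\gamma_t}(x_t).
\]
Let $z_1,\dots,z_k$ be obtained from $m_1,\dots,m_k$ by Gram--Schmidt. Here and below, a query in the span of the earlier ones is replaced by a new unit direction, chosen by a fixed rule.

We claim that $a_t\to\bar a_t$ in probability for $t\le k$. Suppose that this holds up to $t$. Up to errors of norm $o_\PP(\sqrt n)$, the rows of $(v,x_0,\dots,x_t)$ are then independent copies of $(V,(\gamma_sV+\mathsf B_{\gamma_s})_{s\le t})$, where $\mathsf B$ is a Brownian motion. The posterior means along this path form a martingale. By the law of large numbers, $\ip{m_s}{m_{s'}}/n\to q_{s\wedge s'}$ and $\ip{m_s}{v}/n\to q_s$ for $s,s'\le t+1$. Hence, with $m_0:=0$,
\[
\Big\|z_{t+1}-\frac{m_{t+1}-m_t}{\bar a_{t+1}\sqrt n}\Big\|_2\to0
\]
in probability, and the claim follows for $t+1$.

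For $g\in\R^n$ put $m(g):=\eta_{\gamma_*}(x_k+hv+\sqrt h\,g)$. Let $\E_g$ denote the average over $g\sim\cN(0,I_n)$ with $(v,x_k)$ fixed. By the claim and the law of large numbers, the following two events hold with high probability:
\begin{gather}
\|a_{1:k}-\bar a_{1:k}\|_2\le\varepsilon,\label{eq:T1}\\
\Big|\frac1n\E_g\ip{m(g)}{v}-q_*\Big|\le\frac{d_*}{56}\quad\text{and}\quad\Big|\frac1n\E_g\|m(g)\|_2^2-q_*\Big|\le\frac{d_*}{56}.\label{eq:T2}
\end{gather}
They do not depend on the algorithm, so we pay for their failure only once.

\subsubsection{The first crossing}

Run one of the algorithms after the prefix. Treat its output as a last query and orthonormalize, so that there are $T':=k+T+1$ queries in total. The overlap of the output is at most $\|a_{1:T'}\|_2^2$.

Suppose that \eqref{eq:T1} holds and that this overlap exceeds $\gamma_*/\lambda^2=q_*+d_*$. Let $t+1$ be the first index with $\|a_{1:t+1}\|_2^2>q_*+7d_*/8$. Since $q_k\le q_*$, we have $t\ge k$. Moreover,
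\[
\|a_{k+1:t}\|_2^2\le q_*+7d_*/8-q_k+2\varepsilon\le h/\lambda^2\le1 .
\]
Take $\theta$-nets of the ball of radius $\sqrt h/\lambda$ in $\R^{t-k}$ and of the unit sphere in $\R^{t+1}$. Each has at most $(3/\theta)^{T'}$ points. The first net provides $\widehat a\in\R^t$ such that
\begin{equation}\label{eq:ahat}
\widehat a_{1:k}=\bar a_{1:k},\qquad\lambda^2\|\widehat a_{k+1:t}\|_2^2\le h,\qquad\|a_{1:t}-\widehat a\|_2\le2\theta .
\end{equation}
The second provides a unit vector $b$ within $\theta$ of the direction of $a_{1:t+1}$. The unit vector $p:=\sum_{s\le t+1}b_sz_s$ satisfies
\begin{equation}\label{eq:ovp}
\ov(p)\ge(1-\theta^2)(q_*+7d_*/8)\ge q_*+3d_*/4 .
\end{equation}
Now fix $(t,\widehat a,b)$, and let $\mathcal E$ be the event that \eqref{eq:T2} and \eqref{eq:ovp} both hold. This event is determined by $v$ and $(y_0,\dots,y_t,\omega_1,\dots,\omega_t)$.

\subsubsection{A reference law}

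Let $\widehat\PP$ be the law of these variables when $a_s$ in \eqref{eq:chan} is replaced by the constant $\widehat a_s$. Under $\widehat\PP$, add an observation $y':=\sqrt{h'}\,v+\phi'$, where $h':=h-\lambda^2\|\widehat a_{k+1:t}\|_2^2$ and $\phi'$ is a fresh standard Gaussian vector. A sufficient statistic for $v$ is then
\[
x_k+\lambda\sum_{s=k+1}^t\widehat a_sy_s+\sqrt{h'}\,y'=x_k+hv+\sqrt h\,g ,
\]
where $g\sim\cN(0,I_n)$ is independent of $(v,x_k)$. Given all the observations, the coordinates of $v$ are independent and have mean $m:=m(g)$.

Let $p'$ be a unit vector in $\spn\{p,m\}$ orthogonal to $m$, or zero if there is none. Then
\[
\ov(p)\le\ov(m)+\ip{p'}{v-m}^2/n .
\]
Hence $\mathcal E\subset\mathcal E_1\cup\mathcal E_2$, where
\[
\mathcal E_1:=\big\{\text{\eqref{eq:T2} holds and }\ov(m)>q_*+d_*/4\big\},\qquad\mathcal E_2:=\big\{\ip{p'}{v-m}^2\ge nd_*/2\big\}.
\]
The vector $p'$ is a function of the observations. Hoeffding's inequality for the posterior law therefore gives
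\begin{equation}\label{eq:E2}
\widehat\PP(\mathcal E_2)\le2e^{-nd_*/(4B^2)} .
\end{equation}

To bound $\mathcal E_1$, note that $(q_*+u)^2/(q_*-u)\le q_*+7u$ for $0\le u\le q_*/2$. So on $\mathcal E_1$, one of $\ip{m}{v}/n$ and $\|m\|_2^2/n$ differs from $q_*$ by more than $d_*/28$. By \eqref{eq:T2}, it differs from its $\E_g$-mean by more than $d_*/56$. Both are Lipschitz functions of $g$ with constant $2B^3\sqrt{h/n}$. Gaussian concentration, conditionally on $(v,x_k)$, shows that for every $v$,
\begin{equation}\label{eq:E1}
\widehat\PP(\mathcal E_1\mid v)\le4\exp\Big(-\frac{n(d_*/56)^2}{8B^6h}\Big)\le4e^{-c_1nD}.
\end{equation}
We may take $c_1\le1/(8B^2)$. The prefix is what produces the factor $1/h$ in this exponent.

\subsubsection{Change of measure and union bound}

Put $e_s:=\lambda(a_s-\widehat a_s)v$. Given $v$, this is a function of the observations before time $s$. The conditional likelihood ratio of the true law with respect to $\widehat\PP$ is
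\[
L=\exp\Big(\sum_{s=1}^t\big(\ip{e_s}{y_s-\lambda\widehat a_sv}-\tfrac12\|e_s\|_2^2\big)\Big).
\]
The variable $L^2\exp(-\sum_s\|e_s\|_2^2)$ is the same expression with $2e_s$ in place of $e_s$. So it has mean one under $\widehat\PP(\cdot\mid v)$. On the event $\mathcal D:=\{\|a_{1:t}-\widehat a\|_2\le2\theta\}$, we have $\sum_s\|e_s\|_2^2\le4\Lambda^2B^2\theta^2n$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:com}
\PP(\mathcal E\cap\mathcal D\mid v)\le\widehat\PP(\mathcal E\mid v)^{1/2}\,e^{2\Lambda^2B^2\theta^2n}.
\end{equation}

Let $\mathcal E^{j,i}$ be the event $\mathcal E$ for the $i$-th algorithm of the $j$-th family. The bound \eqref{eq:E1} holds for every $v$, so only \eqref{eq:E2} has to be summed over the values of the hint. For $c\le1/(8B^2)$,
\[
\E\Big[\widehat\PP\big(\mathcal E^{J(v),i}\,\big|\,v\big)\Big]\le4e^{-c_1nD}+2e^{cnd_*}e^{-nd_*/(4B^2)}\le6e^{-c_1nD}.
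\]
We now apply \eqref{eq:com} and Jensen's inequality, and sum over $i$, $t$ and the two nets. The probability that \eqref{eq:T1} and \eqref{eq:T2} hold, and that some output has overlap above $\gamma_*/\lambda^2$, is at most
\[
3\,T'\,e^{cnD}\,(3/\theta)^{2T'}\exp\big(-c_1nD/2+2\Lambda^2B^2c_2nD\big).
\]
This tends to zero if we choose first $c_2$ and then $c$ small enough. Proposition~\ref{prop:lower} follows.

\subsection{From a list to an estimator (Proof of part (c))}\label{sec:select}

Validation on held-out data does not suffice, because its error over an exponentially long list does not vanish. We use it only to find a vector beyond the barrier, and then improve that vector.

Split $M$ into four matrices $M_i=(\lambda_i/n)vv^\top+W_i$, with independent GOE noises and $\sum_i\lambda_i^2=\lambda^2$. This is Gaussian cloning \citep{bbh2018}: one applies an orthogonal matrix with first column $(\lambda_i/\lambda)_{i\le4}$ to $M$ and three fresh GOE matrices. We take
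\[
\lambda_2^2=\delta,\qquad\lambda_3^2=C_2\delta,\qquad0<\lambda_4^2\le\delta .
\]
The constant $C_2$ will depend only on $P$, while $\lambda_4$ may also depend on $\delta$ and $\varepsilon$. Note that $\lambda_c-\lambda_1\asymp\delta$.

\paragraph{Step 1: coarse selection.}
Apply part (a) to $M_1$ and normalize the outputs. This gives $e^{O(w^3)n}$ unit vectors, one of which has overlap at least $q(\gamma_c+r_0)$. They are independent of $W_2$. Hence, with high probability, each of them satisfies
\[
x^\top M_2x=\lambda_2\,\ov(x)+O(w^{3/2}).
\]
Let $x_1$ maximize $x^\top M_2x$ over the list. It can be found by processing the runs one at a time. Since $w^{3/2}/\lambda_2\le\delta^{1/4}$, with high probability $\ov(x_1)\ge q(\gamma^{(1)})$, where $\gamma^{(1)}:=\gamma_c+2r_0/3$.

\paragraph{Step 2: refinement.}
Let $\lambda'^2:=\lambda_1^2+\lambda_2^2$. The matrix $M':=(\lambda_1M_1+\lambda_2M_2)/\lambda'$ is a spiked matrix of strength $\lambda'$. Fix $\gamma^+\in(\gamma_c+r_0,\gamma_\hi)$ with $q(\gamma^+)\ge q_\hi-\varepsilon/2$. We claim that $C_2$ and $\lambda_4$ can be chosen so that, for some $c_*>0$ independent of $n$,
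\begin{equation}\label{eq:gain}
\lambda_3^2q(\bar\gamma)+\lambda'^2q(\gamma)-\gamma\ge c_*\qquad\text{for all }\bar\gamma\in[\gamma^{(1)},\gamma^+]\text{ and }\gamma\in[0,\bar\gamma].
\end{equation}
The left side equals $[(\lambda^2-\lambda_4^2)q(\gamma)-\gamma]+\lambda_3^2[q(\bar\gamma)-q(\gamma)]$. If $\gamma\le\gamma_c+r_0/3$, the first bracket is at least $-(2\lambda_c+1)\delta$ by Lemma~\ref{lem:geom}. The second bracket is then at least a positive constant, so a large $C_2$ suffices. Otherwise $\gamma$ lies in $[\gamma_c+r_0/3,\gamma^+]$, a compact subset of $(\gamma_\un,\gamma_\hi)$. There the first bracket is uniformly positive for small $\lambda_4$, and the second is nonnegative. This proves \eqref{eq:gain}.

Put $\gamma^{(j+1)}:=\gamma^{(j)}+c_*/2$. We build a tree of unit vectors rooted at $x_1$, with degree and depth independent of $n$. We show that with high probability it contains a path $x_1,x_2,\dots$ with $\ov(x_j)\ge q(\gamma^{(j)})$.

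Suppose that $x_1,\dots,x_j$ have been found and that $\gamma^{(j)}\le\gamma^+$. Let $\tau^2:=\lambda_3^2q(\gamma^{(j)})$. By \eqref{eq:gain} and the monotonicity of $q$, the smallest solution of $\gamma=\tau^2+\lambda'^2q(\gamma)$ is at least $\gamma^{(j)}+c_*$. Lemmas~\ref{lem:amp} and~\ref{lem:se} then provide a program $\mathcal P_j$ for $M'$ with the following property. On the input $\tau v+\phi$, where $\phi\sim\cN(0,I_n)$ is independent of $(v,M')$, its overlap converges to a limit greater than $q(\gamma^{(j+1)})$. A program is Lipschitz in its input when the operator norm of $M'$ is bounded. So there is $\theta>0$ such that, with high probability, the overlap exceeds $q(\gamma^{(j+1)})$ for all inputs within $2\theta\sqrt n$ of $\tau v+\phi$.

It remains to produce such an input. Let $z_1,\dots,z_j$ be the orthonormalization of $x_1,\dots,x_j$. Apply Lemma~\ref{lem:cond} to $W_3$ along this path, with $\cG_0$ generated by $v,W_1,W_2$ and the random vectors drawn by the algorithm. This permits the choice of path to depend on $v$. With $a:=\ip{v}{x_j}/\sqrt n$, relation \eqref{eq:cond} gives
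\[
\sqrt n\,M_3x_j-\lambda_3av-\sum_{s\le j}\ip{x_j}{z_s}\phi_s\ \in\ \spn\{z_1,\dots,z_j\}.
\]
Let $\psi$ be a fresh standard Gaussian vector, and put $b:=\tau/(\lambda_3a)\in[-1,1]$. The vector
\[
y:=\tau v+b\sum_{s\le j}\ip{x_j}{z_s}\phi_s+\sqrt{1-b^2}\,\psi
\]
lies in $\spn\{z_1,\dots,z_j,M_3x_j,\psi\}$, a space that the algorithm knows. The noise in $y$ is a combination of $\phi_1,\dots,\phi_j,\psi$ with a random unit vector of coefficients. Round this vector to a fixed fine net of the unit sphere in $\R^{j+1}$. We see that, with high probability, $y$ is within $\theta\sqrt n$ of $\tau v+\phi$, where $\phi$ is one of boundedly many standard Gaussian vectors independent of $(v,M')$. Also $\|y\|_2\le(\tau+2)\sqrt n$ with high probability.

The algorithm runs $\mathcal P_j$ on a $\theta\sqrt n$-net of the ball of radius $(\tau+2)\sqrt n$ in the known space. The normalized outputs are the children of $x_j$. Their number is bounded, and with high probability one of them can serve as $x_{j+1}$. After boundedly many levels, $\gamma^{(j)}$ exceeds $\gamma^+$.

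\paragraph{Step 3: final selection.}
Let $\widehat x$ maximize $x^\top M_4x$ over the tree. The tree has bounded size and is independent of $W_4$, so $x^\top M_4x=\lambda_4\ov(x)+o_\PP(1)$ uniformly over it. Hence $\ov(\widehat x)\ge q_\hi-\varepsilon$ with high probability. Steps 2 and 3 take time $O(n^2)$, with a constant depending on $\delta$ and $\varepsilon$. This completes the proof of Theorem~\ref{thm:main}.

\section{Discussions}

We have shown that, near a non-degenerate first-order transition, the number of random initializations needed to cross the free energy barrier is $\exp(\Theta(n\Delta))$. The minimizers of the replica symmetric potential were already known to describe the accuracy of AMP and of the Bayes estimator. Theorem~\ref{thm:main} gives an algorithmic meaning to the height of the maximum between them.

Several questions remain open. The first is the exact exponent. We do not know whether its ratio to $\Delta$ converges as $\delta\to0$, or whether it is always at least one. The second concerns degenerate transitions with $q''(\gamma_c)=0$, for which our two arguments no longer give the same order. The third is to let $\delta$ tend to zero with $n$. The filter would then need a growing number of iterations, which calls for the non-asymptotic methods of \citet{liwei2022} and \citet{lfw2023}. Finally, we expect the exponent $3/2$ to govern other hard phases, such as those of compressed sensing and phase retrieval, but we have not proved this.

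\appendix

\section{Proof of auxiliary lemmas and claims}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:geom}}

Choose $r_0$ so that $q''\asymp1$ on $I:=[\gamma_c-r_0,\gamma_c+r_0]\cap[0,\infty)$, with $r_0<\gamma_c$ if $\gamma_c>0$. By Taylor's theorem, $q(\gamma)-\gamma/\lambda_c^2\asymp(\gamma-\gamma_c)^2$ on $I$. Together with Assumption~\ref{as:main}, this gives the first claim. Next,
\[
d(\gamma)=(\lambda^{-2}-\lambda_c^{-2})\,\gamma-\big(q(\gamma)-\gamma/\lambda_c^2\big),\qquad\lambda^{-2}-\lambda_c^{-2}\asymp\delta,
\]
and $d$ is strictly concave on $I$.

If $\gamma_c>0$, then for small $\delta$ Assumption~\ref{as:main} gives $d<0$ on $(0,\gamma_c-r_0]$. In $I$, the function $d$ has exactly two zeros, one on each side of $\gamma_c$ and at distance of order $\sqrt\delta$ from it. If $\gamma_c=0$, its two zeros in $I$ are $0$ and a point of order $\delta$. In both cases these zeros are $\gamma_\lo$ and $\gamma_\un$, and $d<0$ on $(\gamma_\un,\gamma_c+r_0]$. A next zero $\gamma_\hi$ exists because $q\le1$.

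For $\gamma\in[\gamma_\lo,\gamma_\un]$, the error formula for linear interpolation gives $d(\gamma)=\frac12q''(\xi)(\gamma-\gamma_\lo)(\gamma_\un-\gamma)$ with $\xi\in I$. Integrating, we get $\Delta\asymp w^3$. Finally, $|\lambda^2q'(\gamma)-1|\lesssim\delta+|\gamma-\gamma_c|\lesssim w$ on this interval.

\subsection{Proof of Lemma~\ref{lem:cond}}

We show by induction that, given $\cG_{t-1}$, the block $P_{t-1}^\perp WP_{t-1}^\perp$ is a GOE matrix on the range of $P_{t-1}^\perp$, with the same entry variances as $W$. Assume this for some $t$. By rotational invariance, $\sqrt nP_{t-1}^\perp Wz_t$ has conditional law $\cN(0,P_{t-1}^\perp+z_tz_t^\top)$. It is conditionally independent of $P_t^\perp WP_t^\perp$, which is again a GOE block.

The law above is also that of $P_{t-1}^\perp\phi+\omega z_t$ for $(\phi,\omega)\sim\cN(0,I_{n+1})$. Using fresh randomness, sample $(\phi_t,\omega_t)$ from the law of $(\phi,\omega)$ conditioned on $P_{t-1}^\perp\phi+\omega z_t=\sqrt nP_{t-1}^\perp Wz_t$. Then $(\phi_t,\omega_t)$ is standard Gaussian given $\cG_{t-1}$, and the induction hypothesis holds for $t+1$. Lastly, for $s<t$ we have $\sqrt n\ip{z_s}{Wz_t}=\sqrt n\ip{Wz_s}{z_t}=\ip{\phi_s}{z_t}$. This proves \eqref{eq:cond}.

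\subsection{Construction of the limit model and proof of Lemma~\ref{lem:se}}\label{sec:pfse}

Let $\mathcal F_0:=\sigma(V,G_0,G_1)$ and $L_{-1}:=\{0\}$. Given $\mathcal F_j$, put $L_j:=L^2(\mathcal F_j)$. Define $\sA$ on $L_j\ominus L_{j-1}$ as an isonormal Gaussian process independent of $\mathcal F_j$, and let $\mathcal F_{j+1}$ be generated by $\mathcal F_j$ and this process. Then $\sA$ extends to an isometry of $L^2(\bigvee_j\mathcal F_j)$ with the required properties.

To prove Lemma~\ref{lem:se}, merge the two programs and use induction on the operations. We keep orthonormal queries $z_1,\dots,z_j$, the vectors $\phi_1,\dots,\phi_j$ of Lemma~\ref{lem:cond}, and orthonormal variables $Q_1,\dots,Q_j$. We assign the symbols $Q_s$, $\sA Q_s$ and $(\sA+\sA^*)Q_s$ to the vectors $\sqrt nz_s$, $\phi_s$ and $\sqrt nWz_s$. The induction hypothesis has two parts. First, the empirical law of the rows of all vectors so far converges to the joint law of their symbols, in the 2-Wasserstein distance and in probability. Second, all symbols so far are functions of $(V,G_0,G_1,\sA Q_1,\dots,\sA Q_j)$.

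Lipschitz operations preserve the hypothesis. Consider the product $Mx$, where $x$ has symbol $X$. The signal part is $(\lambda\E[VX]+o_\PP(1))v$. Write $X=\sum_{s\le j}c_sQ_s+X^\perp$, with $X^\perp$ orthogonal to $Q_1,\dots,Q_j$. Suppose first that $X^\perp=0$. Then $\|x-\sum_sc_s\sqrt nz_s\|_2=o_\PP(\sqrt n)$. The operator norm of $W$ is at most $3$ with high probability, so $Wx$ has the symbol $(\sA+\sA^*)X$.

Otherwise, let $z_{j+1}$ be obtained from $x$ by Gram--Schmidt. Then $\sqrt nz_{j+1}$ has the symbol $Q_{j+1}:=X^\perp/\|X^\perp\|$. The vector $\phi_{j+1}$ is standard Gaussian and independent of all earlier vectors. Likewise, $\sA Q_{j+1}$ is standard Gaussian and independent of all earlier symbols. So joint convergence extends to $\phi_{j+1}$ by the law of large numbers. By \eqref{eq:cond}, up to an error of norm $o_\PP(\sqrt n)$,
\[
\sqrt nWz_{j+1}=\phi_{j+1}+\sum_{s\le j}\E[Q_{j+1}\,\sA Q_s]\,\sqrt nz_s .
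\]
If $u$ is orthogonal to $Q_1,\dots,Q_j$, then $\sA u$ is independent of $Q_{j+1}$. Hence $\sA^*Q_{j+1}=\sum_{s\le j}\E[Q_{j+1}\sA Q_s]\,Q_s$, and $\sqrt nWz_{j+1}$ has the symbol $(\sA+\sA^*)Q_{j+1}$. We are now in the first case, with $j+1$ queries. This completes the induction, and the lemma follows.

\subsection{Proof of Lemma~\ref{lem:amp}}

Given $\cS_t$, let $p_t$ be the projection of $V$ onto $\cS_t$, and put $\gamma_t:=\tau^2+\lambda^2\|p_t\|^2$. One step of AMP is
\[
X_t:=\tau S_0+\lambda(\sM p_t-\sA^*p_t)=\gamma_tV+\tau G_0+\lambda\sA p_t,\qquad\cS_{t+1}:=\cS_t+\spn\{\eta_{\gamma_t}(X_t)\}.
\]
Here we used $\E[Vp_t]=\|p_t\|^2$. Gaussian integration by parts gives $\sA^*\eta_{\gamma_t}(X_t)=\lambda\E[\eta'_{\gamma_t}(X_t)]\,p_t$. By induction, $X_t\in\cC$, $\cS_t\subset\cC$ and $\sA^*\cS_t\subset\cC$ for all $t$.

Let $\cS$ be the closure of $\bigcup_t\cS_t$. The spaces increase, so $p_t\to p$, $\gamma_t\to\gamma$, $X_t\to X$ and $\eta_{\gamma_t}(X_t)\to\eta_\gamma(X)$. Hence $X\in\cC$ and $\eta_\gamma(X)\in\cS$. The noise $\tau G_0+\lambda\sA p$ is Gaussian, has variance $\gamma$, and is independent of $V$.

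Now let $\cS_0=\{0\}$. For $s\le t$ we have $\E[p_sp_t]=\|p_s\|^2$. So $(X_s)_{s\le t}$ has the law of $(\gamma_sV+\mathsf B_{\gamma_s})_{s\le t}$ jointly with $V$, where $\mathsf B$ is a Brownian motion. Therefore $\eta_{\gamma_t}(X_t)=\E[V\mid X_0,\dots,X_t]$. Every element of $\cS_{t+1}$ is a function of $X_0,\dots,X_t$, so $p_{t+1}=\eta_{\gamma_t}(X_t)$. Thus $\gamma_0=\tau^2$ and $\gamma_{t+1}=\tau^2+\lambda^2q(\gamma_t)$. This sequence increases to $\gamma_\tau$, and $p=\eta_\gamma(X)$.

\subsection{Proof of Lemma~\ref{lem:luck}}

Choose a program $\mathcal P$ whose symbol on $(G_0+\tau V,G_1+U)$ is so close to $X$ that its overlap exceeds $a$. The symbol is continuous in the inputs. We may therefore replace $U$ by the symbol $U'$ of a program with inputs $(V,G_0)$, keeping the overlap above $a$ and keeping $R_0:=(\tau^2+\|U'\|^2)/2<R$. Let $u'$ be the output of that program on $(v,g_0)$.

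Given $(v,M)$, let $\mathcal X\subset\R^{2n}$ be the set of inputs on which $\mathcal P$ has overlap greater than $a$. Let $\nu$ be the standard Gaussian law on $\R^{2n}$, and let $\nu'$ be the conditional law of $(g_0+\tau v,\,g_1+u')$. Since $u'$ does not depend on $g_1$, the value of $\log(\mathrm d\nu'/\mathrm d\nu)$ at this point is
\[
\tau\ip{v}{g_0}+\tfrac12\tau^2\|v\|_2^2+\ip{u'}{g_1}+\tfrac12\|u'\|_2^2=n\big(R_0+o_\PP(1)\big).
\]
By Lemma~\ref{lem:se}, the point lies in $\mathcal X$ with high probability. Fix $R_1\in(R_0,R)$. With high probability over $(v,M)$, the set $\mathcal X\cap\{\mathrm d\nu'/\mathrm d\nu\le e^{nR_1}\}$ has $\nu'$-measure at least $1/2$. On this event $\nu(\mathcal X)\ge e^{-nR_1}/2$. The probability that all the independent inputs miss $\mathcal X$ is then at most $\exp(-e^{n(R-R_1)}/2)$.

\subsection{Verification of Assumption~\ref{as:main} in the examples}\label{sec:examples}

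If $\E V=0$, then \eqref{eq:qder} gives $q(0)=0$, $q'(0)=1$ and $q''(0)=(\E V^3)^2-2$. So the assumption holds with $(\lambda_c,\gamma_c)=(1,0)$ when $(\E V^3)^2>2$. For the centered two-point prior with weights $\rho$ and $1-\rho$, we have $(\E V^3)^2=1/(\rho(1-\rho))-4$. This exceeds $2$ exactly when $\rho(1-\rho)<1/6$.

Now let $\sqrt\rho\,V\sim\mathsf{Bernoulli}(\rho)$, and put $Q(s):=q(\rho s)/\rho$. Let $L:=e^{\sqrt sG-s/2}$, $\ell:=1-\rho+\rho L$ and $\pi:=\rho L/\ell$. Here $\ell$ is the density of $Y_{\rho s}$ with respect to pure noise, and $\pi$ is the posterior probability that $V\ne0$. Thus $\chi=(1-\rho)L/\ell^2$ and $\rho\kappa^2=\chi^2(1-2\pi)^2$. By \eqref{eq:qder},
\[
Q(s)=\E[L^2/\ell],\qquad Q'(s)=\E[\ell\chi^2],\qquad Q''(s)=\E\big[\ell\chi^2\big(1-6\pi(1-\pi)\big)\big].
\]
As $\rho\to0$, dominated convergence shows that all three tend to $\E L^2=e^s$, uniformly on $[0,2]$. So for small $\rho$ we have $Q''>0$ on $[0,2]$, and $Q(s)-sQ'(s)$ has a zero $s_c$ close to $1$. Take $\gamma_c=\rho s_c$ and $\lambda_c^2=1/Q'(s_c)$. Strict convexity gives $\lambda_c^2q(\gamma)>\gamma$ on $[0,\gamma_c)$, so the assumption holds.

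\section{Proof of Corollary~\ref{cor:bayes}}\label{sec:cor}

By Lemma~\ref{lem:geom} and its proof, $\Psi$ is nonincreasing on $[0,\gamma_\lo]$ and rises by $\Delta$ on $[\gamma_\lo,\gamma_\un]$. It then falls by at least a constant on $[\gamma_\un,\gamma_\hi]$. It is increasing beyond $\gamma_\hi$, since $d$ has no further zero. For small $\delta$, the point $\gamma_\hi$ is therefore the unique global minimizer, and the Bayes risk tends to $1-q_\hi^2$. Let $\widehat x$ be given by Theorem~\ref{thm:main}(c) with accuracy $\varepsilon/2$. Then
\[
\E\Big\|\frac{vv^\top}n-q_\hi\,\widehat x\widehat x^\top\Big\|_{\mathrm F}^2=\frac{\E\|v\|_2^4}{n^2}-2q_\hi\,\E[\ov(\widehat x)]+q_\hi^2\le1-q_\hi^2+\varepsilon+o(1).
\]

\begin{thebibliography}{99}\small

\bibitem[Antenucci et al.(2019)]{antenucci2019}
F.~Antenucci, S.~Franz, P.~Urbani and L.~Zdeborov\'a. Glassy nature of the hard phase in inference problems. \emph{Physical Review X}, 9, 2019.

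\bibitem[Bandeira et al.(2022)]{fp2022}
A.~S. Bandeira, A.~El Alaoui, S.~B. Hopkins, T.~Schramm, A.~S. Wein and I.~Zadik. The Franz--Parisi criterion and computational trade-offs in high dimensional statistics. arXiv:2205.09727, 2022.

\bibitem[Barbier et al.(2016)]{barbier2016}
J.~Barbier, M.~Dia, N.~Macris, F.~Krzakala, T.~Lesieur and L.~Zdeborov\'a. Mutual information for symmetric rank-one matrix estimation: a proof of the replica formula. \emph{NeurIPS}, 2016.

\bibitem[Bayati and Montanari(2011)]{bayati2011}
M.~Bayati and A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Transactions on Information Theory}, 57, 2011.

\bibitem[Ben Arous et al.(2020)]{bwz2020}
G.~Ben Arous, A.~S. Wein and I.~Zadik. Free energy wells and overlap gap property in sparse PCA. \emph{COLT}, 2020.

\bibitem[Bolthausen(2014)]{bolthausen2014}
E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Communications in Mathematical Physics}, 325, 2014.

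\bibitem[Brennan et al.(2018)]{bbh2018}
M.~Brennan, G.~Bresler and W.~Huleihel. Reducibility and computational lower bounds for problems with planted sparse structure. \emph{COLT}, 2018.

\bibitem[Celentano et al.(2020)]{cmw2020}
M.~Celentano, A.~Montanari and Y.~Wu. The estimation error of general first order methods. \emph{COLT}, 2020.

\bibitem[Chatterjee and Diaconis(2018)]{cd2018}
S.~Chatterjee and P.~Diaconis. The sample size required in importance sampling. \emph{Annals of Applied Probability}, 28, 2018.

\bibitem[Chen et al.(2026)]{csx2026}
Y.~Chen, Y.~Shen and X.~Xu. Approximate message passing with random initialization for phase retrieval. arXiv:2608.01654, 2026.

\bibitem[Ding et al.(2024)]{dkwb2024}
Y.~Ding, D.~Kunisky, A.~S. Wein and A.~S. Bandeira. Subexponential-time algorithms for sparse PCA. \emph{Foundations of Computational Mathematics}, 24, 2024.

\bibitem[Donoho et al.(2009)]{donoho2009}
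D.~L. Donoho, A.~Maleki and A.~Montanari. Message-passing algorithms for compressed sensing. \emph{Proceedings of the National Academy of Sciences}, 106, 2009.

\bibitem[Fu et al.(2026)]{fjsw2026}
D.~Fu, C.~Jones, Y.~Sohn and A.~S. Wein. Degree-$o(n)$ optimality of approximate message passing. arXiv:2611.35830, 2026.

\bibitem[Guo et al.(2011)]{guo2011}
D.~Guo, Y.~Wu, S.~Shamai and S.~Verd\'u. Estimation in Gaussian noise: properties of the minimum mean-square error. \emph{IEEE Transactions on Information Theory}, 57, 2011.

\bibitem[Jones and Pesenti(2025)]{jones2025}
C.~Jones and L.~Pesenti. Fourier analysis of iterative algorithms. \emph{ICALP}, 2025.

\bibitem[Lelarge and Miolane(2019)]{lelarge2019}
M.~Lelarge and L.~Miolane. Fundamental limits of symmetric low-rank matrix estimation. \emph{Probability Theory and Related Fields}, 173, 2019.

\bibitem[Lesieur et al.(2017)]{lesieur2017}
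T.~Lesieur, F.~Krzakala and L.~Zdeborov\'a. Constrained low-rank matrix estimation: phase transitions, approximate message passing and applications. \emph{Journal of Statistical Mechanics}, 2017.

\bibitem[Li et al.(2023)]{lfw2023}
G.~Li, W.~Fan and Y.~Wei. Approximate message passing from random initialization with applications to $\mathbb{Z}_2$ synchronization. arXiv:2302.03682, 2023.

\bibitem[Li and Wei(2022)]{liwei2022}
G.~Li and Y.~Wei. A non-asymptotic framework for approximate message passing in spiked models. arXiv:2208.03313, 2022.

\bibitem[Li(2026)]{li2026}
Z.~Li. Almost sharp equivalence between approximate message passing and low-degree polynomials. arXiv:2609.06988, 2026.

\bibitem[Montanari(2019)]{montanari2019}
A.~Montanari. Optimization of the Sherrington--Kirkpatrick Hamiltonian. \emph{FOCS}, 2019.

\bibitem[Montanari and Venkataramanan(2021)]{mv2021}
A.~Montanari and R.~Venkataramanan. Estimation of low-rank matrices via approximate message passing. \emph{Annals of Statistics}, 49, 2021.

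\bibitem[Montanari and Wein(2025)]{mwein2025}
A.~Montanari and A.~S. Wein. Equivalence of approximate message passing and low-degree polynomials in rank-one matrix estimation. \emph{Probability Theory and Related Fields}, 2025.

\bibitem[Montanari and Wu(2024)]{mwu2024}
A.~Montanari and Y.~Wu. Statistically optimal first-order algorithms: a proof via orthogonalization. \emph{Information and Inference}, 13, 2024.

\bibitem[Simchowitz et al.(2018)]{ser2018}
M.~Simchowitz, A.~El Alaoui and B.~Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. \emph{STOC}, 2018.

\bibitem[Subag(2021)]{subag2021}
E.~Subag. Following the ground states of full-RSB spherical spin glasses. \emph{Communications on Pure and Applied Mathematics}, 74, 2021.

\bibitem[Zdeborov\'a and Krzakala(2016)]{zk2016}
L.~Zdeborov\'a and F.~Krzakala. Statistical physics of inference: thresholds and algorithms. \emph{Advances in Physics}, 65, 2016.

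\end{thebibliography}

\end{document}
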